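\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tw}[1]{_{\langle #1 \rangle}}

\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{Balanced Grid Colourings and Small Binary Digit Sums}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} A black-and-white colouring of a $2m \times 2n$ grid is balanced if every row and every column contains the two colours equally often. A conjecture of Bhattacharya states that the exponent of $2$ in the number of balanced colourings is $s_2(m)s_2(n)$, where $s_2$ is the binary digit sum. Beluhov proved this for all $n$ when $m = 2^k$ or $m = 2^k + 1$. We prove it for all $n$ whenever $s_2(m) \le 3$. More generally, we prove it for every $m$, provided that any two $1$s in the binary expansion of $n$ are separated by at least $s_2(m) - 3$ zeroes. In the remaining cases we improve the known lower bounds. \end{abstract}

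\section{Introduction} \label{intro}

Take a grid of width $2m$ and height $2n$, with $m$ and $n$ positive integers, and paint each cell either black or white. The colouring is \emph{balanced} if the two colours occur equally often in every row and in every column. We write $B(m, n)$ for the number of balanced colourings. This is also the number of Eulerian orientations of $K_{2m, 2n}$, and it is symmetric in $m$ and $n$. For its computation, and for the recurrences it satisfies when $m$ is fixed, see \cite{DKTZ}.

Let $\nu(x)$ be the exponent of $2$ in the rational number $x$, with $\nu(0) = \infty$. Let $s_2(x)$ be the sum of the binary digits of the nonnegative integer $x$. The following conjecture is recorded in \cite{B1}.

\begin{conjecture}[Bhattacharya] For all $m$ and $n$, it holds that $\nu(B(m, n)) = s_2(m)s_2(n)$. \end{conjecture}

To our knowledge, the strongest results on it so far are those of Beluhov \cite{B1}. He proved the conjecture for all $n$ when $m = 2^k$ and, as his main theorem, when $m = 2^k + 1$. Following him, we call a binary word (or the integer it represents) \emph{$g$-sparse} if any two of its $1$s have at least $g$ zeroes between them. He showed that the conjecture holds when $n$ is $s_2(m)s_2(n)$-sparse. He also obtained the lower bound $s_2(m) + s_2(n) - 1$ in general, and the lower bound $2s_2(n)$ for odd $m \ge 3$. He singled out $m = 6$ as the first open case, and asked in particular for a proof covering some $m$ with $s_2(m) \ge 3$, such as $m = 7$. Related digit-sum estimates are known for Ap\'ery-like numbers \cite{De} and for lattice walks \cite{B2}.

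Our main result covers every $m$ which is a sum of at most three powers of $2$.

\begin{theorem} \label{main} Suppose that $s_2(m) \le 3$. Then $\nu(B(m, n)) = s_2(m)s_2(n)$ for all $n$. \end{theorem}

In particular, the conjecture is true whenever $\min\{m, n\} \le 14$. Since every $n$ is $0$-sparse, Theorem \ref{main} is the case $g = 0$ of part (a) of the next result.

\begin{theorem} \label{sparse} Let $g \ge 0$ be an integer and suppose that $n$ is $g$-sparse.

(a) If $s_2(m) \le g + 3$, then $\nu(B(m, n)) = s_2(m)s_2(n)$.

(b) If $s_2(m) > g + 3$ and $s_2(n) \ge 2$, then $\nu(B(m, n)) \ge s_2(m) + 1 + (g + 3)(s_2(n) - 1)$. \end{theorem}

So the sparsity required for the conjecture drops from $s_2(m)s_2(n)$ to $s_2(m) - 3$, which no longer depends on $n$. We do not prove the conjecture in full. For the pairs left open, part (b) with $g = 0$ gives the lower bound $s_2(m) + 3s_2(n) - 2$.

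The proof expresses $B(m, n)$ as a sum over paths which run along the binary digits of $n$. One path contributes exactly the conjectured power of $2$. Under the hypothesis of part (a), every other path contributes a higher power. The expansion adapts Dwork's method of splitting an exponential by means of the Artin--Hasse series \cite{Dw}; for divisibility estimates obtained by that method, see \cite{AS}. Its advantage here is that the symmetry between the columns of the grid can be used again each time a path returns to height zero. Two borderline situations require separate calculations, on grids with four and with six rows. For the second one we use the domino method of \cite{B1}.

Section \ref{init} sets up the notation and Section \ref{paths} reduces the theorems to one inequality about paths. Section \ref{two} proves that inequality for $s_2(m) \le 2$. Sections \ref{four} and \ref{six} contain the two calculations, and Section \ref{three} uses them to finish the proof. Section \ref{further} discusses what remains open.

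\section{Initial Observations} \label{init}

We use Legendre's formula $\nu(x!) = x - s_2(x)$ throughout. It implies Kummer's theorem: the exponent of $2$ in $\binom{y_1 + \cdots + y_k}{y_1, \ldots, y_k}$ is $s_2(y_1) + \cdots + s_2(y_k) - s_2(y_1 + \cdots + y_k)$. This quantity is nonnegative. It vanishes exactly when the sum $y_1 + \cdots + y_k$ is \emph{carry-free}, meaning that no two summands have a $1$ in the same binary position.

Fix $m$, and put \[s = s_2(m), \qquad C = \binom{2m}{m}.\] Then $\nu(C) = s$. Let $R$ be the ring of rational numbers with odd denominators.

We work with polynomials in $x_1, \ldots, x_{2m}$. We write $x^\bfu = x_1^{u_1} \cdots x_{2m}^{u_{2m}}$ and $\one = (1, \ldots, 1)$, and we let $F\tw{e} = F(x_1^e, \ldots, x_{2m}^e)$. Let $S$ be the elementary symmetric polynomial of degree $m$. Its $C$ monomials list the possible sets of black cells in a balanced row. Hence, $B(m, n)$ is the coefficient of $x^{n\one}$ in $S^{2n}$.

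Such a coefficient can be extracted one binary digit at a time. For $d \in \{0, 1\}$, define the Cartier operator \[\Lambda_d\Big(\sum_\bfu f_\bfu x^\bfu\Big) = \sum_\bfu f_{2\bfu + d\one}\,x^\bfu.\] If $n = \sum_{j < q} 2^jd_j$, then the coefficient of $x^{n\one}$ in $F$ is the constant term of $\Lambda_{d_{q - 1}} \cdots \Lambda_{d_0}F$. Furthermore, \begin{equation} \Lambda_d(F \cdot G\tw{2}) = \Lambda_d(F) \cdot G. \label{cartier} \end{equation}

For $r \ge 0$, let $\V_r$ be the set of symmetric polynomials over $R$ which are homogeneous of degree $mr$ and have degree at most $r$ in each variable. Comparing degrees, we find that \[\V_0 = R, \qquad \V_1 = R \cdot S, \qquad \V_k\V_r \subseteq \V_{k + r}, \qquad \Lambda_d(\V_{2r + 2d}) \subseteq \V_r.\] The coefficient of $x^\one$ in $S^2$ is $C$, and so $\Lambda_1(S^2) = C$.

We measure the divisibility of a symmetric polynomial $F$ over $\mathbb{Q}$ in two ways. The first is $\nu(F)$, the least exponent of $2$ in a coefficient of $F$. For the second, split the monomials into orbits under permutations of the variables. The sum of the coefficients of $F$ over one orbit is an \emph{orbit sum} of $F$. Let $\mu(F)$ be the least exponent of $2$ in an orbit sum. For example, $\mu(S\tw{e}) = s$ for all $e \ge 1$, and \begin{equation} \mu(F) = \nu(F) \text{ for } F \in \V_0, \qquad \mu(F) = \nu(F) + s \text{ for } F \in \V_1. \label{low} \end{equation}

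\begin{lemma} \label{mono} Neither $\nu(F)$ nor $\mu(F)$ decreases when we multiply $F$ by a symmetric polynomial over $R$, or when we apply $\Lambda_0$ or $\Lambda_1$ to it. \end{lemma}

\begin{proof} This is clear for $\nu$. Let $G$ be symmetric over $R$, and let $O$ be an orbit. The sum of the coefficients of $x^\bfu G$ over $O$ lies in $R$ and depends only on the orbit of $x^\bfu$. So each orbit sum of $FG$ is an $R$-linear combination of orbit sums of $F$. Finally, $x^\bfu \mapsto x^{2\bfu + d\one}$ maps each orbit bijectively onto an orbit. So each orbit sum of $\Lambda_dF$ is an orbit sum of $F$. \end{proof}

The same proof works with any subgroup of the permutations in place of the full symmetric group.

\section{Paths} \label{paths}

Let \[E(z) = \exp\Big(\sum_{i \ge 0} \frac{z^{2^i}}{2^i}\Big)\] be the Artin--Hasse series for the prime $2$. We need one classical fact about it: all of its coefficients lie in $R$. (See \cite[Chapter IV, Section 2]{K}.)

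\begin{lemma} \label{split} There exist integers $c_0, c_1, \ldots$, all with $\nu(c_j) = 1$, such that $\exp(2z) = \prod_{j \ge 0} E(c_jz^{2^j})$ as formal power series. \end{lemma}

\begin{proof} After taking logarithms, the identity says that $c_0 = 2$ and \[c_j = -\sum_{i = 1}^j \frac{c_{j - i}^{2^i}}{2^i} \qquad \text{for } j \ge 1.\] Define the $c_j$ by this recurrence. By induction, the $i$-th summand is an integer in which $2$ has exponent $2^i - i$. This equals $1$ for $i = 1$ and is at least $2$ otherwise. \end{proof}

Define polynomials $H_k$ by \begin{equation} \sum_{k \ge 0} H_kz^k = \prod_\bfu E(zx^\bfu) = \exp\Big(\sum_{i \ge 0} \frac{S\tw{2^i}z^{2^i}}{2^i}\Big), \label{gen} \end{equation} where the product is over the monomials $x^\bfu$ of $S$. The middle expression shows that $H_k \in \V_k$.

A \emph{path} over a binary word $d_0, d_1, \ldots, d_{q - 1}$ is a sequence of nonnegative integers $r_0, r_1, \ldots, r_q$, its \emph{heights}, such that $r_0 = r_q = 0$ and the numbers \begin{equation} k_j = 2d_j + 2r_{j + 1} - r_j, \qquad 0 \le j < q, \label{steps} \end{equation} are all nonnegative. Given a path, put \begin{equation} F_0 = 1, \qquad F_{j + 1} = \Lambda_{d_j}(H_{k_j}F_j). \label{states} \end{equation} By induction, $F_j \in \V_{r_j}$. In particular, $F_q \in R$. If the word contains $t$ ones, we define the \emph{weight} of the path to be \[2^{t + r_1 + \cdots + r_{q - 1}}F_q.\]

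\begin{proposition} \label{expand} Write $n = \sum_{j < q} 2^jd_j$ in binary, with enough leading zeroes that $2^q > 2n$. Then $B(m, n)$ is the sum of the weights of all paths over $d_0, \ldots, d_{q - 1}$, each multiplied by some unit of $R$. \end{proposition}

\begin{proof} Applying Lemma \ref{split} to every monomial of $S$, we obtain \[\exp(2S) = \prod_{j \ge 0} \sum_{k \ge 0} c_j^k(H_k)\tw{2^j}.\] The coefficient of $x^{n\one}$ on the left is $4^nB(m, n)/(2n)!$. Expand the right-hand side, choosing the term with $k = k_j$ from the $j$-th factor. For reasons of degree, only the choices with $\sum_j 2^jk_j = 2n$ contribute. These have $k_j = 0$ for $j \ge q$.

Given such a choice, put \[r_j = 2^{-j}\sum_{i < j} 2^i(k_i - 2d_i).\] Since $\sum_{i < q} 2^i(k_i - 2d_i) = 0$, the $r_j$ are integers and $r_0 = r_q = 0$. They satisfy \eqref{steps}. Define $F_j$ by \eqref{states}. By \eqref{cartier}, our choice contributes $F_q\prod_j c_j^{k_j}$. The polynomial $F_j$ is homogeneous of degree $mr_j$, and so the contribution vanishes if some $r_j$ is negative. The other choices correspond bijectively to the paths.

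Summing \eqref{steps} gives $\sum_j k_j = 2s_2(n) + \sum_j r_j$. Also, $\nu(4^n/(2n)!) = s_2(n)$. Hence, each path contributes to $B(m, n)$ a unit of $R$ times $2^{s_2(n) + \sum_j r_j}F_q$. \end{proof}

Cut a path at all points of height zero. Each piece is a path over a block of consecutive digits. Since $\V_0 = R$ and the steps \eqref{states} are linear, the weight of the path is the product of the weights of its pieces.

A piece of length one has weight $1$ if its digit is $0$. If its digit is $1$, then its weight is \[2\Lambda_1(H_2) = \Lambda_1(S^2 + S\tw{2}) = C.\] We call the other pieces \emph{excursions}. Thus an excursion is a path with $q \ge 2$ and $r_1, \ldots, r_{q - 1} \ge 1$.

\begin{proposition} \label{exc} Let $h = \min\{s, g + 3\}$. If an excursion lies over a $g$-sparse word with $t$ ones, then the exponent of $2$ in its weight is at least $s + 1 + h(t - 1)$. \end{proposition}

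We prove this in Sections \ref{two}--\ref{three}. First we show that it suffices.

\begin{proof}[Proof of Theorems \ref{main} and \ref{sparse}] Apply Proposition \ref{expand}. The path whose heights are all zero has weight $C^{s_2(n)}$, in which $2$ has exponent $s \cdot s_2(n)$.

Any other path contains at least one excursion. Since $h \le s$, each piece with $t$ ones has exponent at least $ht$. For an excursion, the exponent exceeds $ht$ by at least $s + 1 - h$. So the whole path has exponent at least \[s + 1 + h(s_2(n) - 1).\]

In part (a) of Theorem \ref{sparse} we have $h = s$, and this bound equals $s \cdot s_2(n) + 1$. Thus the zero path alone determines $\nu(B(m, n))$. In part (b) we have $h = g + 3 < s$ and $s_2(n) \ge 2$, and so the zero path satisfies the displayed bound as well. Theorem \ref{main} is part (a) with $g = 0$. \end{proof}

\section{The Case of \texorpdfstring{$s_2(m) \le 2$}{s2(m) <= 2}} \label{two}

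We begin with two estimates on orbit sums, valid for all $m$.

\begin{lemma} \label{orbit} For all $k \ge 1$, it holds that $\mu(H_k) \ge s - \nu(k)$ and $\mu(\Lambda_1H_k) \ge s - 1$. \end{lemma}

\begin{proof} Differentiating \eqref{gen} with respect to $z$ gives \[kH_k = \sum_{2^i \le k} S\tw{2^i}H_{k - 2^i}.\] The first estimate follows by Lemma \ref{mono}.

For the second, apply $\theta = x_1\,\partial/\partial x_1$ to \eqref{gen} instead. This gives \[\theta H_k = \sum_{2^i \le k} (\theta S)\tw{2^i}H_{k - 2^i}.\] Let $\Gamma$ be the group of permutations of the variables which fix $x_1$. Each $(\theta S)\tw{2^i}$ is the sum of the monomials in a single $\Gamma$-orbit, of size $\binom{2m - 1}{m - 1} = C/2$. By Lemma \ref{mono} for $\Gamma$, every $\Gamma$-orbit sum of $\theta H_k$ has exponent at least $s - 1$.

The operator $\theta$ multiplies a $\Gamma$-orbit sum by the degree of $x_1$ in that orbit. So, when this degree is odd, the corresponding $\Gamma$-orbit sum of $H_k$ also has exponent at least $s - 1$. An orbit sum of $\Lambda_1H_k$ involves only monomials of $H_k$ in which all degrees are odd, and hence it is a sum of such $\Gamma$-orbit sums. \end{proof}

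Now fix an excursion as in Proposition \ref{exc}. We must show that \begin{equation} r_1 + \cdots + r_{q - 1} + \nu(F_q) \ge s + (h - 1)(t - 1). \tag{$\mathbf{X}$} \label{goal} \end{equation}

Since $k_{q - 1} = 2d_{q - 1} - r_{q - 1} \ge 0$, the last digit $d_{q - 1}$ equals $1$. Put $\varepsilon = 1 - d_0$. The $t$ ones occupy positions between $\varepsilon$ and $q - 1$, at mutual distances of at least $g + 1$. Therefore, \begin{equation} q - 1 - \varepsilon \ge (g + 1)(t - 1). \label{length} \end{equation}

We claim next that \begin{equation} \mu(F_1) \ge s + 1 - r_1 - \varepsilon. \label{first} \end{equation} If $d_0 = 0$, then $k_0 = 2r_1$, and Lemmas \ref{mono} and \ref{orbit} give $\mu(F_1) \ge s - 1 - \nu(r_1) \ge s - r_1$. If $d_0 = 1$ and $r_1 \ge 2$, use the second estimate of Lemma \ref{orbit}. If $d_0 = 1$ and $r_1 = 1$, use \eqref{low}.

By \eqref{low} and Lemma \ref{mono}, we have $\nu(F_q) = \mu(F_q) \ge \mu(F_1)$. Since $r_2, \ldots, r_{q - 1} \ge 1$, it follows from \eqref{first} and \eqref{length} that \[r_1 + \cdots + r_{q - 1} + \nu(F_q) \ge s + q - 1 - \varepsilon \ge s + (g + 1)(t - 1).\] This proves \eqref{goal} when $s \le g + 2$, and in particular when $s \le 2$.

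For $s \ge 3$, we seek an additional $t - 1$ on the right-hand side. The difficulty lies with the steps which read a digit $1$ and arrive at height $1$ or $2$. These apply $\Lambda_1$ to an element of $\V_4$ or $\V_6$, and so they lead us to grids with four or six rows.

\section{Four Rows} \label{four}

If $F \in \V_4$, then $\Lambda_1F$ is a multiple of $S$. The multiplier is the coefficient of $x^\bfw$ in $F$, where $\bfw$ consists of $m$ threes followed by $m$ ones.

Write $\Lambda_1(S^4) = DS$. Then $D$ counts the colourings with four balanced rows in which each of the left $m$ columns has one white cell and each of the right $m$ columns has one black cell. A row of such a colouring is balanced exactly when it has as many white cells on the left as black cells on the right. Sort the colourings by the number $a$ of white cells in the left halves of the top two rows. By Vandermonde's identity, \[D = \sum_{a = 0}^m \binom{m}{a}^2\binom{2a}{a}\binom{2m - 2a}{m - a}.\]

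Each summand has exponent at least $s_2(a) + s_2(m - a) \ge s$. The summands for $a$ and $m - a$ are equal, and the middle one, if there is one, has exponent at least $2s$. Hence, \begin{equation} \nu(D) \ge s + 1. \label{domb} \end{equation} (The number $D$ is the $m$-th Domb number. The stronger bound $\nu(D) \ge 2s$ is proved in \cite{B2}, but we do not need it.)

\begin{lemma} \label{fourrows} (a) It holds that $\nu(\Lambda_1H_4) \ge s - 2$.

(b) If $r \in \{1, 2\}$ and $F \in \V_r$, then $\nu(\Lambda_1(H_{4 - r}F)) \ge \mu(F) - 1$. \end{lemma}

\begin{proof} By \eqref{gen}, \begin{gather*} H_2 = \tfrac{1}{2}S^2 + \tfrac{1}{2}S\tw{2}, \qquad H_3 = \tfrac{1}{6}S^3 + \tfrac{1}{2}SS\tw{2},\\ H_4 = \tfrac{1}{24}S^4 + \tfrac{1}{4}S^2S\tw{2} + \tfrac{1}{8}S\tw{2}^2 + \tfrac{1}{4}S\tw{4}. \end{gather*} Using \eqref{cartier} and $\Lambda_1(1) = 0$, we get \[\Lambda_1H_4 = \Big(\frac{D}{24} + \frac{C}{4}\Big)S, \qquad \Lambda_1(H_3S) = \Big(\frac{D}{6} + \frac{C}{2}\Big)S.\] Together with \eqref{domb} and \eqref{low}, this proves part (a) and the case $r = 1$ of part (b).

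Let $r = 2$. For $0 \le a \le m$, let $O_a$ be the orbit of the monomials in which $a$ variables have degree $2$, another $a$ have degree $0$, and the rest have degree $1$. Let $M_a$ be the sum of these monomials. Then $F = \sum_a f_aM_a$ for some $f_a \in R$. Since $|O_a| = \binom{2m}{2a}\binom{2a}{a}$, Kummer's theorem gives \[\nu(f_a) + \nu\left(\binom{m}{a}\right) + s_2(a) \ge \mu(F).\]

Consider the coefficient of $x^\bfw$ in $H_2M_a$. A monomial $x^\bfu \in O_a$ can contribute to it only if the twos of $\bfu$ are all on the left and the zeroes of $\bfu$ are all on the right. There are $\binom{m}{a}^2$ such monomials. For each one, $\bfw - \bfu$ consists of $2a$ ones, $m - a$ twos, and $m - a$ zeroes. So the coefficient of $x^{\bfw - \bfu}$ in $H_2$ is $\frac{1}{2}\binom{2a}{a}$ if $a \ge 1$, and $1$ if $a = 0$. In both cases, \[\nu\big(\Lambda_1(H_2f_aM_a)\big) \ge \nu(f_a) + 2\nu\left(\binom{m}{a}\right) + s_2(a) - 1 \ge \mu(F) - 1.\] Summing over $a$ completes the proof. \end{proof}

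\section{Six Rows} \label{six}

Let $N_a$ be the orbit sum of $\Lambda_1(S^6)$ over $O_a$. It counts the colourings with six balanced rows in which $a$ columns have five black cells, $a$ columns have one, and all other columns have three. Thus $N_0 = B(3, m)$. The case $a = 0$ of the next lemma is due to Beluhov \cite[Section 4]{B1}, and our proof extends his argument.

\begin{lemma} \label{domino} For $0 \le a \le m$, it holds that $N_a \equiv 2^{2s}\binom{m}{a} \pmod{2^{2s + 1}}$. \end{lemma}

\begin{proof} Divide each column into three vertical dominoes. Mark a domino with $\mathsf{W}$, $\mathsf{B}$, or $\mathsf{M}$ according as it is white, black, or mixed. Reading a column downwards gives its \emph{type} $T = T[1]T[2]T[3]$, which determines its number of black cells. That number is odd, and so $T$ is either $\mathsf{MMM}$ or one of the twelve words with exactly one $\mathsf{M}$.

Let $y_T$ be the number of columns of type $T$. Let $\mathbb{W}_i$, $\mathbb{B}_i$, $\mathbb{M}_i$ be the sums of $y_T$ over the types with $T[i] = \mathsf{W}$, $\mathsf{B}$, $\mathsf{M}$, respectively. Rows $2i - 1$ and $2i$ are both balanced exactly when $\mathbb{W}_i = \mathbb{B}_i$ and half of the mixed dominoes in these rows have their black cell on top. Hence, \[N_a = \sum_\bfy \frac{(2m)!}{\prod_T y_T!} \prod_{i = 1}^3 \binom{\mathbb{M}_i}{\mathbb{M}_i/2}.\] The sum is over the vectors $\bfy = (y_T)$ which satisfy $\mathbb{W}_i = \mathbb{B}_i$ for all $i$ and give the prescribed numbers of columns with five, one, and three black cells. The exponent of $2$ in the summand is \begin{equation} \sum_T s_2(y_T) + \sum_i s_2(\mathbb{M}_i) - s. \label{summand} \end{equation}

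For each $i \in \{1, 2, 3\}$ and each $X \in \{\mathsf{W}, \mathsf{B}\}$, we have \begin{equation} m = \frac{\mathbb{M}_i}{2} + \sum_{T[i] = X} y_T, \label{parts} \end{equation} and so $s \le s_2(\mathbb{M}_i) + \sum_{T[i] = X} s_2(y_T)$. Add up these six inequalities. Each $\mathbb{M}_i$ occurs twice, as does each type other than $\mathsf{MMM}$. Therefore, \[3s \le \sum_i s_2(\mathbb{M}_i) + \sum_{T \neq \mathsf{MMM}} s_2(y_T).\] So \eqref{summand} is at least $2s$. Equality holds exactly when $y_{\mathsf{MMM}} = 0$ and all six sums \eqref{parts} are carry-free.

It remains to find the parity of the number of vectors which attain equality. Exchanging $\mathsf{W}$ and $\mathsf{B}$ is an involution on these vectors, and so we need only count its fixed points. In a fixed point, the two types with $\mathsf{M}$ at position $i$ only and equal letters elsewhere have a common multiplicity $b_i$. The two types with $\mathsf{M}$ at position $i$ only and different letters elsewhere have a common multiplicity $b'_i$. The conditions $\mathbb{W}_i = \mathbb{B}_i$ hold automatically, and the remaining conditions on $\bfy$ become \[b_1 + b_2 + b_3 = a, \qquad b'_1 + b'_2 + b'_3 = m - a.\]

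For $i = 1$, the sum \eqref{parts} reads $m = (b_1 + b'_1) + b_2 + b'_2 + b_3 + b'_3$, and similarly for $i = 2, 3$. Any two of our six numbers appear as separate summands in one of these sums. So equality is attained exactly when no two of the six numbers have a $1$ in the same binary position.

If $\binom{m}{a}$ is even, this is impossible, as the sum $a + (m - a)$ is not carry-free. If $\binom{m}{a}$ is odd, then each binary $1$ of $a$ can go to any one of the $b_i$, and each binary $1$ of $m - a$ to any one of the $b'_i$. This gives $3^s$ fixed points, an odd number. \end{proof}

\begin{lemma} \label{sixrows} It holds that $\mu(\Lambda_1H_6) \ge 2s - 3$. \end{lemma}

\begin{proof} By \eqref{gen}, \[H_6 = \tfrac{1}{720}S^6 + \tfrac{1}{48}S^4S\tw{2} + \tfrac{1}{16}S^2S\tw{2}^2 + \tfrac{1}{8}S^2S\tw{4} + \tfrac{1}{48}S\tw{2}^3 + \tfrac{1}{8}S\tw{2}S\tw{4}.\] So \eqref{cartier} gives \[\Lambda_1H_6 = \frac{\Lambda_1(S^6) + 45CS^2}{720} + \frac{D}{48}S^2 + \frac{C}{8}S\tw{2}.\] The last two terms have $\mu \ge 2s - 3$, by \eqref{domb} and because $\mu(S^2) \ge s$ and $\mu(S\tw{2}) = s$.

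The orbit sum of $S^2$ over $O_a$ counts the ordered pairs of balanced rows with $a$ black positions in common, and so it equals $C\binom{m}{a}^2$. Thus the orbit sums of the first numerator are $N_a + 45C^2\binom{m}{a}^2$. By Lemma \ref{domino}, they are all divisible by $2^{2s + 1}$. Since $\nu(720) = 4$, the first term has $\mu \ge 2s - 3$ too. \end{proof}

\section{The Case of \texorpdfstring{$s_2(m) \ge 3$}{s2(m) >= 3}} \label{three}

Suppose that $s \ge 3$, and return to the excursion of Section \ref{two}. For $1 \le j \le q - 1$, put \[e_j = \varepsilon + \sum_{i = 1}^j (r_i - 1 - d_{i - 1}), \qquad G_j = 2^{e_j}F_j.\] The integer $e_j$ may be negative. It records what is left of the heights after we set aside one factor of $2$ for each step and a further factor for each digit $1$ read so far.

\begin{lemma} \label{invariant} For all $1 \le j \le q - 1$:

(i) $\nu(G_j) \ge 0$, so that $G_j \in \V_{r_j}$;

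(ii) $\nu(G_j) \ge 1$ if $r_j \ge 3$;

(iii) $\mu(G_j) \ge s$. \end{lemma}

\begin{proof} When $r_j = 1$, it is enough to check (i), since (iii) then follows by \eqref{low}. We use induction on $j$. For $j = 1$, there are four cases.

\smallskip

\emph{Case 1}. $d_0 = 0$. Then $e_1 = r_1 \ge 1$, which gives (i) and (ii). Part (iii) follows by \eqref{first}.

\smallskip

\emph{Case 2}. $d_0 = 1$ and $r_1 \ge 3$. Then $e_1 = r_1 - 2 \ge 1$, which gives (i) and (ii). Part (iii) follows by the second estimate of Lemma \ref{orbit}.

\smallskip

\emph{Case 3}. $d_0 = 1$ and $r_1 = 2$. Then $G_1 = \Lambda_1H_6 \in \V_2$. By Lemma \ref{sixrows}, $\mu(G_1) \ge 2s - 3 \ge s$.

\smallskip

\emph{Case 4}. $d_0 = 1$ and $r_1 = 1$. Then $G_1 = \frac{1}{2}\Lambda_1H_4$. By Lemma \ref{fourrows}(a), $\nu(G_1) \ge s - 3 \ge 0$.

\smallskip

Now assume the claims for some $j \le q - 2$. We have \[G_{j + 1} = 2^{r_{j + 1} - 1 - d_j}\Lambda_{d_j}(H_{k_j}G_j).\] The exponent $r_{j + 1} - 1 - d_j$ is positive when $r_{j + 1} \ge 3$, and it is nonnegative unless $r_{j + 1} = d_j = 1$. Outside of this exception, all three claims follow by Lemma \ref{mono}.

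Suppose that $r_{j + 1} = d_j = 1$. Then $k_j = 4 - r_j$, and we need to show that \[\nu\big(\Lambda_1(H_{4 - r_j}G_j)\big) \ge 1.\] If $r_j \ge 3$, this follows from (ii) for $G_j$. If $r_j \in \{1, 2\}$, then by Lemma \ref{fourrows}(b) the left-hand side is at least $\mu(G_j) - 1 \ge s - 1 \ge 1$. \end{proof}

By \eqref{low}, Lemma \ref{mono}, and Lemma \ref{invariant}(iii), \[\nu(F_q) = \mu(F_q) \ge \mu(F_{q - 1}) \ge s - e_{q - 1}.\] Since $d_{q - 1} = 1$, we have $d_0 + \cdots + d_{q - 2} = t - 1$, and so \[e_{q - 1} = \varepsilon + r_1 + \cdots + r_{q - 1} - (q - 1) - (t - 1).\] Combining these with \eqref{length}, we obtain \[r_1 + \cdots + r_{q - 1} + \nu(F_q) \ge s + (q - 1 - \varepsilon) + (t - 1) \ge s + (g + 2)(t - 1).\] As $h - 1 \le g + 2$, inequality \eqref{goal} follows. This proves Proposition \ref{exc}, and with it Theorems \ref{main} and \ref{sparse}.

\section{Further Work} \label{further}

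The conjecture remains open in general when both $s_2(m)$ and $s_2(n)$ are at least $4$. The smallest pair not covered by our theorems is $m = n = 15$. There Theorem \ref{sparse}(b) gives the lower bound $14$, whereas the conjectured exponent is $16$.

The constant $3$ in our results comes from the paths which stay at height $2$ along a long run of $1$s. Our estimates give such a path three factors of $2$ per digit. To settle $s_2(m) = 4$ along these lines, one would need additional divisibility for these paths, or cancellation between different paths. For closed walks in $\mathbb{Z}^d$ with $8 \mid d$, the coefficient $3$ of $s_2(n)$ in the analogous lower bound is best possible \cite{B2}. This suggests that further progress will depend on properties of $S$ beyond its symmetry.

\end{document}
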